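\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
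\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\spec}{spec}

\title[Sharp well-posedness and Gibbs dynamics for gKdV]{Sharp Fourier--Lebesgue well-posedness and uniqueness of the Gibbs dynamics for periodic generalized Korteweg--de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic generalized Korteweg--de Vries equation with nonlinearity $\dx(u^k)$, $k\ge4$, in the Fourier--Lebesgue spaces $\FL^{s,p}$, $2\le p<\infty$. For $k\ge15$ we prove local well-posedness whenever $s>\frac12$ and $s>1-\frac1p-\frac2{k-1}$. This is optimal up to the endpoint: below the first bound the gauged flow is not uniformly continuous, and below the second there is norm inflation. For $4\le k\le14$ we reach the threshold $s>\frac12$ on an explicit interval of exponents $p$. For larger $p$ we improve the known range, but a gap remains. We also prove unconditional uniqueness in a class that carries the Gibbs measure, and use it to identify weak solutions having Gibbs marginals with the invariant flow constructed by Chapouto and Kishimoto.
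\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider real-valued solutions of the generalized Korteweg--de Vries equation (gKdV) on $\T=\R/2\pi\Z$,
\begin{equation}\label{gkdv}
\dt u+\dx^3u=\pm\dx(u^k),\qquad u|_{t=0}=u^0,
\end{equation}
where $k\ge4$ is an integer. The data are measured in the Fourier--Lebesgue norms $\|f\|_{\FL^{s,p}}=\|\jb n^s\ft f(n)\|_{\ell^p}$. Since the work of Bourgain \cite{B93} and Staffilani \cite{St}, the low regularity theory of \eqref{gkdv} has relied on the gauge transformation
\begin{equation}\label{gauge}
\mathcal G(u)(t,x)=u\Big(t,x\mp k\int_0^tP_0(u^{k-1})\,dt'\Big),
\end{equation}
where $P_0$ is the spatial mean. It turns \eqref{gkdv} into
\begin{equation}\label{gauged}
\dt u+\dx^3u=\pm\big(\dx(u^k)-kP_0(u^{k-1})\dx u\big).
\end{equation}

Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT} proved local well-posedness in $H^s$ for $s\ge\frac12$ and showed that the solution map is not analytic for $s<\frac12$. Molinet--Tanaka \cite{MT} obtained unconditional uniqueness for $s>\frac12$. The Gibbs measure of \eqref{gkdv} is supported just below $H^{1/2}$, so these results do not apply to it. Its invariance was proved by Bourgain \cite{B94} for $k=2,3$ and by Richards \cite{R} for the gauged quartic equation. For higher powers, Oh--Richards--Thomann \cite{ORT} used compactness to construct weak solutions with Gibbs marginals, without uniqueness.

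Chapouto--Kishimoto \cite{CK} then constructed an invariant flow for every $k\ge4$. Their main step is the local well-posedness of \eqref{gauged} in $\FL^{s,p}$ for $2<p<\infty$ and
\begin{equation}\label{CKrange}
s>s_*(p):=1-\frac1p-\frac{\min(p-2,2)}{\max(2(k-1)p,8p)},
\end{equation}
with uniqueness in a Fourier restriction space. They left two questions open. The first is the optimal range of $s$ \cite[Remark 1.3]{CK}. Scaling suggests the threshold
\[
s_c(p)=1-\frac1p-\frac2{k-1},
\]
whereas the gain over $1-\frac1p$ in \eqref{CKrange} tends to zero as $p\to\infty$. The second is whether their solutions agree with those of \cite{ORT}; see \cite[Remark 1.6]{CK}. This paper addresses both questions.

Define
\[
\be_k=\begin{cases}\frac1{k-1},&4\le k\le8,\\[2pt] \frac17,&8\le k\le15,\\[2pt] \frac2{k-1},&k\ge15,\end{cases}
\qquad\quad s_k(p)=\max\Big(\frac12,\,1-\frac1p-\be_k\Big).
\]
The space $Y^s_p(T)$ in our first result is introduced in Definition~\ref{def:Y}.

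\begin{theorem}\label{th:lwp}
Let $k\ge4$, $2\le p<\infty$ and $s>s_k(p)$. For every $R>0$ there is $T>0$ such that, whenever $\|u^0\|_{\FL^{s,p}}\le R$, equation \eqref{gauged} has a unique solution
\[
u\in Y^s_p(T)\subset C([-T,T];\FL^{s,p})\cap L^{2k-2}([-T,T]\times\T).
\]
The map $u^0\mapsto u$ is Lipschitz and analytic. The function $\mathcal G^{-1}(u)$ solves \eqref{gkdv} in the sense of distributions, and depends continuously on $u^0$ in $C([-T,T];\FL^{s,p})$.
\end{theorem}

\begin{theorem}\label{th:ill}
Let $k\ge4$ and $2\le p<\infty$.

\noindent{\rm(i)} If $p>2$ and $0\le s<s_c(p)$, there are smooth solutions $u_j$ of \eqref{gkdv} and times $t_j\to0$ such that $\|u_j(0)\|_{\FL^{s,p}}\to0$ and $\|u_j(t_j)\|_{\FL^{s,p}}\to\infty$. The same holds for \eqref{gauged}.

\noindent{\rm(ii)} If $0<s<\frac12$, then for all $R,T>0$ the map $u^0\mapsto u(T)$ of \eqref{gauged} is not uniformly continuous in $\FL^{s,p}$ on smooth data of norm at most $R$.
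\end{theorem}

Thus the conclusion of Theorem~\ref{th:lwp} fails for $0<s<\max(\frac12,s_c(p))$. For $k\ge15$ this number equals $s_k(p)$, so the range is optimal for every $p$, apart from the endpoint. For smaller $k$ it is optimal when $2\le p\le p_k$, where
\[
p_4=6,\qquad p_5=4,\qquad p_6=\tfrac{10}3,\qquad p_7=3,\qquad p_8=\dots=p_{14}=\tfrac{14}5 .
\]
In all cases $s_k(p)<s_*(p)$ for $p>2$.

\begin{remark}\label{rm:gap}
One expects Theorem~\ref{th:lwp} to hold for $s>\max(\frac12,s_c(p))$ for every $k\ge4$. We do not prove this when $4\le k\le14$ and $p>p_k$, and we do not treat the endpoint. The difficulty is arithmetic. For $k=5$ and $p\to\infty$, the first Picard iterate leads to counting solutions of
\[
n_1+\dots+n_5=n,\qquad n_1^3+\dots+n_5^3=n^3+h,\qquad |n_j|\sim|n|,\quad|n_j|\ne|n|,
\]
with $h$ fixed. The expected range corresponds to the bound $|n|^{1+\eps}$, while the divisor bound gives $|n|^{2+\eps}$.

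The examples in Theorem~\ref{th:ill}(ii) have nonzero mean. For the failure of analyticity at mean zero data, see \cite{CKSTT,CK}.
\end{remark}

As in \cite{CKSTT,CK}, the proof of Theorem~\ref{th:lwp} recovers the derivative from the modulations in the non-resonant region, and uses multilinear Strichartz estimates elsewhere. We add two ingredients.

The first is a finer resolution space. We strengthen the norm of \cite{GH,CK} so that the part of a solution with modulation below $cn^2$ is a superposition of free waves. This makes divisor bounds available in $\ell^p$. A different refinement of Fourier restriction spaces was used by Deng--Nahmod--Yue \cite{DNY} for the derivative Schr\"odinger equation and by Chapouto \cite{Ch} for $k=3$.

The second is a scale-invariant multilinear estimate, Proposition~\ref{prop:key}. It combines the divisor bound with a bilinear estimate whose error term decays with the number of active frequencies. The counting behind the bilinear estimate follows Bourgain \cite{B93} and the tenth moment argument of Hughes--Wooley \cite{HW}. We do not need the conjectured $L^8$ Strichartz estimate, on which see \cite{LW}.

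We turn to the second question. The next result requires no auxiliary space, and its class is not contained in $L^\infty_tH^{1/2}$.

\begin{theorem}\label{th:uu}
For every $k\ge4$ there is $\gamma_k\in(0,\frac1k)$ such that two distributional solutions of \eqref{gkdv} in $L^\infty([-T,T];\FL^{1-\gamma_k,\infty})$ with the same initial data coincide.
\end{theorem}

Let $\rho$ be the law of the Gaussian series $\sum_{n\ne0}g_n|n|^{-1}e^{inx}$. Let $\mu$ be one of the Gibbs measures in \cite[Theorem 1.4]{CK}, namely $d\mu=Z^{-1}e^{\mp\frac1{k+1}\int u^{k+1}}d\rho$ in the defocusing case, or the same expression with an admissible mass cutoff for $k=4,5$. (The torus in \cite{CK} has length one, which only changes constants.) By \cite[Theorem 1.5]{CK}, for each $2<p_1<\infty$ and $\mu$-almost every $u^0$, equation \eqref{gkdv} has a solution $\Psi(t)u^0$ that lies in $C(\R;\FL^{s_1,p_1})$ for all $s_1<1-\frac1{p_1}$, and $\Psi(t)$ preserves $\mu$. We take $p_1>1/\gamma_k$. By Theorem~\ref{th:uu}, $\Psi$ is then independent of $p_1$ up to a null set.

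\begin{theorem}\label{th:gibbs}
{\rm(i)} For $\mu$-almost every $u^0$, the function $\Psi(t)u^0$ is the only distributional solution of \eqref{gkdv} in $L^\infty_{\rm loc}(\R;\FL^{1-\gamma_k,\infty})$.

\noindent{\rm(ii)} Let $2<p<\infty$ and $s_k(p)<s<1-\frac1p$. For $\mu$-almost every $u^0$, every $T>0$ and every sequence $u^0_j\to u^0$ in $\FL^{s,p}$, the solutions of Theorem~\ref{th:lwp} with data $u_j^0$ extend to $[-T,T]$ for large $j$ and converge to $\Psi(t)u^0$ in $C([-T,T];\FL^{s,p})$.

\noindent{\rm(iii)} Suppose that $d\mu/d\rho\in L^2(d\rho)$. Let $u$ be a random element of $C(\R;L^k(\T))$ that solves \eqref{gkdv} almost surely, and such that $u(t)$ has law $\mu$ for every $t$. Then, almost surely, $u(t)=\Psi(t)u(0)$ for all $t$.
\end{theorem}

The hypothesis on the density in (iii) holds in all cases except the critical mass for $k=5$; see \cite[Theorem 4.2]{CK}. Part (iii) identifies weak solutions of the kind constructed in \cite{ORT} with the flow of \cite{CK}.

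\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:not} sets up the function spaces and records some elementary lemmas. Section~\ref{sec:lwp} contains the nonlinear estimates and the proof of Theorem~\ref{th:lwp}. Theorems~\ref{th:uu} and~\ref{th:gibbs} are proved in Section~\ref{sec:uu}, and Theorem~\ref{th:ill} in Appendix~\ref{ap:ill}.

\section{Notation, function spaces and linear estimates}\label{sec:not}

Fix $k,p,s$ as in Theorem~\ref{th:lwp}. Implicit constants may depend on them. Set
\[
m=k-1,\qquad \be=\be_k,\qquad \frac1r=\frac12-\be,\qquad \delta=\max\Big(0,\frac1r-\frac1p\Big),\qquad c_0=\frac1{2k^2}.
\]
Then $s=\frac12+\delta+\kappa$ for some $\kappa>0$. When a frequency bound $K\ge2$ has been specified, $A\lea B$ means that $A\les_\eps K^\eps B$ for every $\eps>0$.

The Airy group $S(t)=e^{-t\dx^3}$ is $2\pi$-periodic, so we work with functions on $\T^2$, with normalized measure. We write $\ft u(t,n)$ for the spatial Fourier coefficients of $u$. We write $\wt u(n,\s)$, $\s\in\Z$, for the Fourier coefficients of the profile $e^{-in^3t}\ft u(t,n)$, and call $\s$ the modulation. We say that $u$ is \emph{positive} if $\wt u\ge0$. The spectrum $\spec u$ is the set of $n$ with $\ft u(\cdot,n)\neq0$. The operators $P_I$ and $P_N$ project onto $n\in I$ and onto $N\le\jb n<2N$, with $N$ dyadic. In mixed norms the rightmost norm is taken first.

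\begin{definition}\label{def:Y}
Let $\|h\|_\A=\|\jb\s^{1/2}h\|_{\ell^2_\s}+\|h\|_{\ell^1_\s}$. We use the same notation for the periodic function with coefficients $h$. For $1\le q<\infty$, set
\[
\|u\|_{Y^s_q}=\big\|\jb n^s\|\wt u(n,\cdot)\|_\A\big\|_{\ell^q_n}+\big\|\jb n^s\1_{|\s|\le c_0n^2}\,\wt u\big\|_{\ell^1_\s\ell^q_n},
\qquad Y_q=Y^0_q .
\]
For $0<T\le1$, $Y^s_p(T)$ is the space of restrictions to $[-T,T]$, with the quotient norm.
\end{definition}

The first term is the time-periodic version of the norm used in \cite{CK}. The space $\A$ is a Banach algebra of continuous functions, so $Y^s_p\subset C(\T;\FL^{s,p})$. The norms are monotone in $|\wt u|$ and invariant under time translation, and trigonometric polynomials are dense. H\"older's and Minkowski's inequalities give
\begin{equation}\label{holder}
\|P_Iu\|_{Y_a}\le|I|^{\max(0,\frac1a-\frac1b)}\|P_Iu\|_{Y_b},\qquad
\sum_I\|P_Iu\|_{Y^s_p}^p\les\|u\|_{Y^s_p}^p,
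\end{equation}
where in the second bound the intervals have bounded overlap. In particular,
\begin{equation}\label{emb}
\|P_Nu\|_{Y_r}\les N^{-\frac12-\kappa}\|u\|_{Y^s_p}.
\end{equation}

Let $\|F\|_\W$ be the $Y^s_p$ norm of the function with coefficients $\jb\s^{-1}\wt F(n,\s)$. For $p\le q<\infty$ we also use the norm
\[
\|F\|_{E_q}=\Big\|\jb n^s\Big(\|\jb\s^{-1}\wt F(n,\cdot)\|_\A+\|\1_{|\s|\le c_0n^2}\wt F(n,\cdot)\|_{\ell^q_\s}\Big)\Big\|_{\ell^p_n}.
\]
Fix a real $\zeta\in C^\infty(\T)$ with $\zeta(t)=t$ on $[-1,1]$. Let $\mathcal IF$ be the function whose $n$th profile is
\begin{equation}\label{duh}
\sum_{\s\ne0}\wt F(n,\s)\frac{e^{i\s t}-1}{i\s}+\wt F(n,0)\zeta(t).
\end{equation}
On $[-1,1]$ it equals $\int_0^tS(t-t')F(t')\,dt'$.

Fix also a real $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\chi_T$ be the periodization of $\chi(t/T)$, and let $g=g_T$ be the function of time with coefficients $|\ft\chi_T|$. Since $|\ft\chi_T(\lambda)|\les T\jb{T\lambda}^{-2}$, we have
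\begin{equation}\label{g}
\|g\|_\A\les1,\qquad \|g\|_{L^q}\le\|\ft g\|_{\ell^{q'}}\les T^{1/q}\qquad(2\le q\le\infty).
\end{equation}

\begin{lemma}\label{lm:lin}
Let $p\le q<\infty$ and $0<T\le1$. Then $\|S(t)u^0\|_{Y^s_p}\les\|u^0\|_{\FL^{s,p}}$ and
\[
\|\mathcal IF\|_{Y^s_p}\les\|F\|_\W\les\|F\|_{E_q},\qquad
\|g^2F\|_\W\les T^{\frac1{2q}}\|\jb n^s\wt F\|_{\ell^q_\s\ell^p_n}.
\]
\end{lemma}

\begin{proof}
The bound for $S(t)$ is immediate. In \eqref{duh}, the terms containing $e^{i\s t}$ are controlled by the definition of $\W$. The remaining terms have the form $S(t)a+\zeta(t)S(t)a'$, where $a$ and $a'$ have $\FL^{s,p}$ norm $O(\|F\|_\W)$.

Next, $\|\cdot\|_{\ell^q_\s\ell^p_n}\le\|\cdot\|_{\ell^p_n\ell^q_\s}$, so H\"older's inequality in $\s$ gives $\|F\|_\W\les\|F\|_{E_q}$. Since $p\ge2$, Minkowski's and H\"older's inequalities also give $\|G\|_\W\les\|\jb n^s\wt G\|_{\ell^{2q}_\s\ell^p_n}$. Take $G=g^2F$ and apply Young's inequality in $\s$ together with \eqref{g}.
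\end{proof}

A tuple of integers is \emph{unpaired} if $n_i+n_j=0$ with $i\ne j$ occurs only when $n_i=n_j=0$. We shall often use the identity
\begin{equation}\label{id}
(a+b+c)^3-a^3-b^3-c^3=3(a+b)(a+c)(b+c).
\end{equation}

\begin{lemma}\label{lm:div}
The number of unpaired triples in $[-K,K]^3$ with a given sum and a given sum of cubes is $\lea1$.
\end{lemma}

\begin{proof}
The left side of \eqref{id} is prescribed. If it is nonzero, apply the divisor bound to the three factors on the right. If it is zero, two entries vanish and the third is determined.
\end{proof}

\begin{lemma}\label{lm:orth}
Let $L\ge1$. For $\nu$ in a finite set $S$, let $C_\nu(t)$ be a trigonometric polynomial of degree $O(L)$ with $\|C_\nu\|_{L^2}\les L^{-1/2}$. If $\omega:S\to\Z$ takes each value at most $D$ times, then
\[
\Big\|\sum_{\nu\in S} e^{it\omega(\nu)}C_\nu\Big\|_{L^2}\les(D|S|)^{1/2}.
\]
\end{lemma}

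\begin{proof}
Each time frequency occurs in $O(DL)$ summands. Apply the Cauchy--Schwarz inequality and Plancherel's theorem.
\end{proof}

For $\nn=(n_0,\dots,n_m)\in\Z^k$ we always write
\[
n=\sum_jn_j,\qquad \phi=n^3-\sum_jn_j^3,\qquad \xi_j=n-n_j,\qquad \eta=\sum_{j\ge3}n_j,\qquad J=\#\{j:n_j=n\}.
\]

\begin{lemma}\label{lm:res}
Suppose that $|n_0|\ge\dots\ge|n_m|$.

\noindent{\rm A.} If $|\phi|<|nn_0\xi_0|$, then $|nn_0\xi_0|\les\jb{n_1}\jb{n_2}(|\xi_0|+\jb{n_3})$.

\noindent{\rm B.} If $|\xi_0|,|\xi_1|,|\xi_2|\ge2|\eta|$, then $\max_{j\le2}|\xi_j|\sim|n_0|$ and $|\phi|\ge|\xi_0\xi_1\xi_2|-Cn_0^2|n_3|$.
\end{lemma}

\begin{proof}
Apply \eqref{id} to $(n_1,n_2,\eta)$ and to $(n_0,n_1,n_2+\eta)$. This gives
\[
\phi=3nn_0\xi_0+3(\xi_0-\eta)(n_1+\eta)(n_2+\eta)+O(|n_3|^3),\qquad
\phi=3\xi_0\xi_1(\xi_2-\eta)+O(n_2^2|n_3|).
\]
The first formula proves A. The second, together with $2n_0+\eta=\xi_1+\xi_2-\xi_0$, proves B.
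\end{proof}

\section{Nonlinear estimates and local well-posedness}\label{sec:lwp}

The right side of \eqref{gauged} is $\pm\N(u,\dots,u)$, where
\[
\N(u_0,\dots,u_m)=\sum_{\nn\in\Z^k}in(1-J)e^{inx}\prod_{j=0}^m\ft u_j(t,n_j).
\]
For $\Omega\subset\Z^k$, let $\M_\Omega$ denote the same sum restricted to $\Omega$, with $in(1-J)$ replaced by $|n|$.

\begin{proposition}\label{prop:main}
There is $\theta>0$ such that, for $0<T\le1$,
\begin{align}
\|\chi_T^2\N(u_0,\dots,u_m)\|_\W&\les T^\theta\prod_{j=0}^m\|u_j\|_{Y^s_p},\label{main}\\
\|u_1\cdots u_m\|_{L^2(\T^2)}&\les\prod_{j=1}^m\|u_j\|_{Y^s_p}.\label{prod}
\end{align}
\end{proposition}

It suffices to prove these bounds for trigonometric polynomials. By \eqref{prod}, $Y^s_p\subset L^{2m}(\T^2)$, so the extension by density agrees with the distributional nonlinearity.

\begin{proof}[Proof of Theorem~\ref{th:lwp}]
By Lemma~\ref{lm:lin} and \eqref{main}, the map
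\[
u\mapsto S(t)u^0\pm\mathcal I\big(\chi_T^2\N(u,\dots,u)\big)
\]
is a contraction on the real functions in a ball of radius $CR$ in $Y^s_p$, provided that $T^\theta R^m$ is small. Its fixed point solves \eqref{gauged} on $[-T,T]$. Since the map is polynomial, the fixed point is a Lipschitz and analytic function of $u^0$.

If $u,v\in Y^s_p(T)$ are solutions with the same data, then \eqref{main}, applied to extensions, gives
\[
\|u-v\|_{Y^s_p(T')}\le C(u,v)\,(T')^\theta\|u-v\|_{Y^s_p(T')}\qquad(0<T'\le T).
\]
Thus $u=v$ on a short interval. Iterating, $u=v$ on $[-T,T]$.

Finally, the shift $\int_0^tP_0(u^m)\,dt'$ is absolutely continuous in $t$ and depends continuously on $u\in L^{2m}$. Differentiating the Fourier coefficients shows that $\mathcal G^{-1}(u)$ solves \eqref{gkdv}. Continuous dependence follows because translations act continuously on $\FL^{s,p}$ for $p<\infty$.
\end{proof}

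In Sections~\ref{sec:packets}--\ref{sec:nr}, all functions are positive and, unless we say otherwise, have spectrum in $[-K,K]$.

\subsection{Bilinear and quadrilinear estimates}\label{sec:packets}

\begin{definition}
A positive function $f$ is a \emph{packet} of size $\al\ge1$ and modulation $L\ge1$ if $|\spec f|\le\al$, $\wt f$ is supported in $|\s|\le L$, $\|\wt f(n,\cdot)\|_{\ell^2}\le L^{-1/2}$ for all $n$, and
\begin{equation}\label{dich}
L=1\qquad\text{or}\qquad\al^2\le9L/c_0 .
\end{equation}
\end{definition}

A packet satisfies $\|\wt f(n,\cdot)\|_{\ell^1}\les1$, so its profiles are bounded. The second term in Definition~\ref{def:Y} is there to produce the dichotomy \eqref{dich}.

\begin{lemma}\label{lm:dec}
Let $2\le q<\infty$. We can write
\[
u=u^{\rm err}+\sum_\iota\lambda_\iota\al_\iota^{-1/q}e^{i\s_\iota t}f_\iota,\qquad\lambda_\iota\ge0,\quad\s_\iota\in\Z,\quad\sum_\iota\lambda_\iota\lea\|u\|_{Y_q}.
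\]
Here $f_\iota$ is a packet of size $\al_\iota\le|\spec u|$ with $\spec f_\iota\subset\spec u$. The remainder is positive, and $\|u^{\rm err}\|_{L^2}\les K^{-m-1}\|u\|_{Y_q}$.
\end{lemma}

\begin{proof}
The $j$th largest entry of a nonnegative sequence $a$ is at most $j^{-1/q}\|a\|_{\ell^q}$. Grouping the ranks dyadically splits the support of $a$ into $O(\log K)$ sets. Each has at most $\al\le|\operatorname{supp}a|$ elements, for some dyadic $\al$, and on it $a\le\al^{-1/q}\|a\|_{\ell^q}$.

For each $\s$, apply this to $a_n=\1_{|\s|\le c_0n^2}\wt u(n,\s)$. We get packets of modulation $1$ multiplied by $e^{i\s t}$. The second term in the norm controls the sum of their coefficients.

Cut the part $|\s|>c_0n^2$ into pieces $L/2<|\s|\le L$, with $L\le K^{2m+4}$ dyadic. For each piece, let $a_n$ be $L^{1/2}$ times its $\ell^2_\s$ norm. Then $\|a\|_{\ell^q}\les\|u\|_{Y_q}$ and $a$ is supported in $n^2<L/c_0$. The same splitting therefore gives packets obeying \eqref{dich}. What is left has modulation $\ges K^{2m+4}$, and is $u^{\rm err}$.
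\end{proof}

\begin{lemma}\label{lm:bil}
If $f,f'$ are packets of sizes $\al\ge\al'$, then
\begin{equation}\label{bil}
\|ff'(t)\|_{L^2_x}\les(\al\al')^{\frac12}(1+\Theta(t)),\qquad\|\Theta\|_{L^q_t}\lea\al^{\frac12-\frac3q}\quad(4\le q\le\infty).
\end{equation}
Moreover,
\begin{equation}\label{str}
\|u\|_{L^{12}_tL^4_x}\lea\|u\|_{Y_2}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\|ff'(t)\|_{L^2_x}^2$ as a sum over $n_1+n_2=n_3+n_4$, with $n_1,n_3\in\spec f$ and $n_2,n_4\in\spec f'$. Each term is a product of four profiles or their conjugates, multiplied by $e^{it\omega}$, where
\[
\omega=n_1^3+n_2^3-n_3^3-n_4^3=-3(n_1+n_2)(n_1-n_3)(n_2-n_3).
\]
There are $O(\al\al')$ terms with $\omega=0$. Let $R(t)$ be the sum of the other terms, of which there are at most $\al(\al')^2$. By the divisor bound, each nonzero value of $\omega$ occurs $\lea1$ times. Apply Lemma~\ref{lm:orth}, with $L$ the larger of the two modulations, to get $\|R\|_{L^2}\lea\al^{1/2}\al'$. Trivially $\|R\|_{L^\infty}\les\al(\al')^2$. Hence $\Theta=(|R|/\al\al')^{1/2}$ satisfies \eqref{bil} for $q=4$ and $q=\infty$, and so for all $q$ in between.

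Taking $f'=f$ and $q=6$ gives $\|f\|_{L^{12}_tL^4_x}\lea\al^{1/2}$. Now \eqref{str} follows from Lemma~\ref{lm:dec}. For the remainder, use $\|\cdot\|_{L^{12}}\le\|\cdot\|_{L^2}^{1/6}\|\cdot\|_{L^\infty}^{5/6}$ and $\|u^{\rm err}\|_{L^\infty}\les K^{1/2}\|u\|_{Y_2}$.
\end{proof}

Define
\[
\Lambda(u_1,\dots,u_d)=\sup_{\xi,\tau\in\Z}\ \sum\ \prod_{j=1}^d\wt u_j(n_j,\s_j),
\]
where the sum runs over unpaired $(n_1,\dots,n_d)$ with $\sum n_j=\xi$, and over $(\s_j)$ with $\sum(n_j^3+\s_j)=\tau$. This quantity is symmetric and subadditive in each argument. It does not change when an argument is multiplied by $e^{i\s t}$. By positivity,
\begin{equation}\label{Lam}
\Lambda(u_1,\dots,u_d)\le\|u_1\cdots u_d\|_{L^1},\qquad
\Lambda(u_1,\dots,u_d)\le\Lambda(u_1,\dots,u_{d-1})\|\wt u_d\|_{\ell^1}.
\end{equation}

\begin{lemma}\label{lm:four}
If $f_1,\dots,f_4$ are packets of sizes $\al_1,\dots,\al_4$, then $\Lambda(f_1,\dots,f_4)\lea(\al_a\al_b)^{1/2}$ for any $a\ne b$.
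\end{lemma}

\begin{proof}
We may assume that $f_1$ has the largest modulation $L$. Fix $\xi,\tau$. Let $S$ be the set of unpaired quadruples in $\prod\spec f_j$ with sum $\xi$ and $|\sum n_j^3-\tau|\le4L$. Only these contribute. Fixing one entry and the sum of cubes, Lemma~\ref{lm:div} gives $|S|\lea L\min_j\al_j$.

Let $S(n_1)$ be the part of $S$ with a given first entry. For each $n_1$, apply the Cauchy--Schwarz inequality in $t$ to the profile of $f_1$ and the sum over $S(n_1)$ of the other three factors. By Lemmas~\ref{lm:div} and~\ref{lm:orth}, the sum defining $\Lambda$ is
\[
\lea L^{-\frac12}\sum_{n_1}|S(n_1)|^{\frac12}.
\]
If $L=1$, this is at most $|S|\lea\min_j\al_j$. Otherwise $\al_1^2\les L$. If $1\in\{a,b\}$, we bound the expression by $L^{-1/2}(\al_1|S|)^{1/2}\lea(\al_1\min_j\al_j)^{1/2}$. If $1\notin\{a,b\}$, we use $|S(n_1)|\le\al_a\al_b$ and get $L^{-1/2}\al_1(\al_a\al_b)^{1/2}\les(\al_a\al_b)^{1/2}$.
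\end{proof}

\subsection{Resonant contributions}

The following estimate determines the value of $\be_k$.

\begin{proposition}\label{prop:key}
Suppose that, for $4\le j\le m$, $\spec u_j$ lies in an interval of $M_j$ integers. Then
\[
\Lambda(u_0,\dots,u_m)\lea\|u_0\|_{Y_2}\prod_{j=1}^m\|u_j\|_{Y_r}\prod_{j=4}^mM_j^{\frac12}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm:dec}, with $q=2$ for $u_0$ and $q=r$ for the other functions. Terms containing a remainder are acceptable by the first bound in \eqref{Lam}, since $\|\wt u\|_{\ell^1}\les K\|u\|_{Y_q}$. It remains to prove that
\begin{equation}\label{key}
\Lambda(f_0,\dots,f_m)\lea\al_0^{\frac12}\prod_{j=1}^m\al_j^{\frac1r}\prod_{j=4}^mM_j^{\frac12}
\end{equation}
for packets of sizes $\al_j$, where $\al_j\le M_j$ for $j\ge4$.

\smallskip\noindent\textbf{Case $m\le7$.} Here $\be=\frac1m$. Let $a\ge b\ge c$ be the three largest of $\al_1,\dots,\al_m$. Apply Lemma~\ref{lm:four} to $f_0$ and the corresponding three packets, and use \eqref{Lam} for the others. This gives
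\[
\Lambda(f_0,\dots,f_m)\lea\frac{\al_0^{1/2}}{abc^{1/2}}\prod_{j=1}^m\al_j .
\]
We have $\al_1\al_2\al_3\le abc$ and $\prod_{j\ge1}\al_j^{1/m}\le(ab)^{1/2}$. So the right side is at most
\[
\al_0^{1/2}(\al_1\al_2\al_3)^{-1/2}\prod_{j\ge1}\al_j^{1-\be}.
\]
Since $1-\be=\frac1r+\frac12$, this proves \eqref{key}.

\smallskip\noindent\textbf{Case $m\ge8$.} Here $\be\le\frac17$, and $l=\max(m-3,11)$ satisfies $l\be=2-3\be$. For $j\ge4$, put $w_j=\al_j^{-1/r}M_j^{-1/2}f_j$. Then $\|\wt w_j\|_{\ell^1}\les M_j^\be$. By \eqref{str} and Bernstein's inequality, $\|w_j\|_{L^{12}_tL^\infty_x}\lea M_j^{\be-1/4}$. Hence $\|w_j\|_{L^q_tL^\infty_x}\lea M_j^{\be-3/q}$ for $12\le q\le\infty$. Set $U=w_4\cdots w_m$ and $M=(M_4\cdots M_m)^{1/l}$. H\"older's inequality with $q=lb$ gives
\begin{equation}\label{U}
\|U\|_{L^b_tL^\infty_x}\lea M^{2-3\be-\frac3b}\qquad(b\ge\tfrac{12}{11}).
\end{equation}
Let $A_1\ge A_2\ge A_3\ge A_4$ be the numbers $\al_0,\dots,\al_3$ in decreasing order, and put
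\[
Q=(A_1A_2A_3A_4)^{-\frac12}\Lambda(f_0,\dots,f_3,w_4,\dots,w_m).
\]
Since $A_1A_2^2\ge\al_1\al_2\al_3$, it suffices to show that $Q\lea A_1^{-\be}A_2^{-2\be}$.

Lemma~\ref{lm:four} and \eqref{Lam} give
\[
Q\lea Q_0:=(A_1A_2)^{-\frac12}M^{2-3\be}.
\]
For a second bound, apply \eqref{bil} to the packets of sizes $A_1,A_3$, and to those of sizes $A_2,A_4$. We obtain
\[
Q\les\int_\T(1+\Theta_1)(1+\Theta_2)\|U\|_{L^\infty_x}\,dt,\qquad\|\Theta_i\|_{L^q}\lea A_i^{\frac12-\frac3q}.
\]
For the term $\Theta_1\Theta_2$, take $\frac1q=\frac16+\frac\be2\le\frac14$ and $\frac1b=\frac23-\be$ in \eqref{U}. For the terms linear in $\Theta_i$, take $q=4$ and $b=\frac43$. For the constant term, take $b=\frac{12}{11}$. The result is
\[
Q\lea(A_1A_2)^{-\frac{3\be}2}+Q_1+Q_2,\qquad Q_1=A_2^{-\frac14}M^{-3\be-\frac14},\qquad Q_2=M^{-3\be-\frac34}.
\]
In view of the first bound, we may replace each $Q_i$ by $\min(Q_0,Q_i)$. Now
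\begin{align*}
\min(Q_0,Q_1)&\le Q_0^{2\be}Q_1^{1-2\be}=A_1^{-\be}A_2^{-2\be}(A_2M)^{\frac{6\be-1}4},\\
\min(Q_0,Q_2)&\le Q_0^{3\be}Q_2^{1-3\be}=(A_1A_2)^{-\frac{3\be}2}M^{\frac{3(7\be-1)}4}.
\end{align*}
Since $\be\le\frac17$ and $(A_1A_2)^{-3\be/2}\le A_1^{-\be}A_2^{-2\be}$, the proof is complete.
\end{proof}

We now apply this to the nonlinearity. Write
\[
\mathcal S(\Omega)=\sup_\s\big\|\jb n^s\wt{\M_\Omega}(n,\s)\big\|_{\ell^p_n}.
\]

\begin{lemma}\label{lm:R}
Let $u_j=P_{N_j}u_j$ and $\|u_j\|_{Y^s_p}\le1$, with $N_0\ge\dots\ge N_m$, and let $K=2kN_0$. Let $\Omega$ be a set of unpaired tuples on which $\jb n\sim N\les N_d$ and $|\xi_d|\les X$, for some index $d$ and some $X\ge1$.

\noindent{\rm(i)} If $a,b,c,d$ are distinct indices, then
\[
\mathcal S(\Omega)\lea NX^{\frac12}(N_aN_bN_c)^{-\frac12}N_1^{-\kappa}.
\]
{\rm(ii)} Suppose that $d\le2$, that $N_0\sim N_1$, and that $J=0$ on $\Omega$. Suppose also that $|n_a\pm n|\les X'$ on $\Omega$, for some $a\in\{0,1\}\setminus\{d\}$, a fixed sign, and some $X'\ge X$. Then
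\[
\mathcal S(\Omega)\lea\frac N{(N_0N_2)^{1/2}}\Big(\frac{XX'}{N_0N_3}\Big)^\delta N_0^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Partition the output frequencies into intervals $I$ of length $\sim X$. For $n\in I$ we may replace $u_d$ by $P_{I'}u_d$, where the intervals $I'$ have length $O(X)$ and bounded overlap. By \eqref{holder}, it suffices to bound the $\ell^p(I)$ norm by the stated quantity times $\|P_{I'}u_d\|_{Y^s_p}$. The weight $\jb n^s|n|$ is $O(NN_d^s)$.

(i) Bound the $\ell^p(I)$ norm by $X^{1/p}$ times the $\ell^\infty$ norm. Apply Proposition~\ref{prop:key}, with $P_{I'}u_d$ in the $Y_2$ position and $u_a,u_b,u_c$ in the next three. The claim follows from $\|P_{I'}u_d\|_{Y_2}\les X^{\frac12-\frac1p}\|P_{I'}u_d\|_{Y_p}$ and \eqref{emb}.

(ii) For $n\in I$ we may also restrict $u_a$ to an interval of length $O(X')$. Keep the notation $u_0,u_1,u_2$ for the restricted functions. By \eqref{holder} and \eqref{emb},
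\[
B:=\prod_{j=0}^2\|u_j\|_{Y_r}\les X^\delta\|P_{I'}u_d\|_{Y_p}\cdot(X'/N_0)^\delta N_0^{-\frac12-\kappa}\cdot N_2^{-\frac12}.
\]
Fix $\s$, and let $H(n)=|n|^{-1}\wt{\M_\Omega}(n,\s)$ for $n\in I\setminus\{0\}$. Proposition~\ref{prop:key}, with $u_3$ in the $Y_2$ position, gives
\[
\|H\|_{\ell^\infty}\lea B\|u_3\|_{Y_2}\les BN_3^{\frac12-\frac1p-s}.
\]
To bound $\|H\|_{\ell^2}$, pair $H$ with a nonnegative sequence $(b_n)$, and let $v=\sum b_ne^{-i(nx+n^3t)}$. Since $J=0$, the tuple $(-n,n_0,\dots,n_m)$ is unpaired. Thus
\[
\sum_nb_nH(n)\le\|\wt u_3\|_{\ell^1}\Lambda(v,u_0,u_1,u_2,u_4,\dots,u_m)\lea N_3^{1-\frac1p-s}B\|b\|_{\ell^2}.
\]
H\"older's inequality between the two bounds gives $\|H\|_{\ell^p}\lea BN_3^{\frac12-s}\le BN_3^{-\delta}$.
\end{proof}

\subsection{Non-resonant contributions}\label{sec:nr}

Let $u^\sharp$ be the function with coefficients $\jb\s^{1/2}\wt u(n,\s)$. In this subsection, for $1\le j\le m$, we assume that
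\begin{equation}\label{norm}
\spec u_j\text{ lies in an interval of $M_j$ integers},\qquad\|u_j\|_{Y_r}\le M_j^{-\frac12}.
\end{equation}
Let $V=u_1\cdots u_m$, and let $V_j$ be the same product with $u_j$ replaced by $u_j^\sharp$.

\begin{lemma}\label{lm:V}
Under \eqref{norm}, we have $\|V\|_{L^2_{t,x}}+\|V_j\|_{L^1_tL^2_x}\lea1$.
\end{lemma}

\begin{proof}
Assume that $M_1\ge\dots\ge M_m$. Since $\|u_j\|_{Y_2}\le M_j^{\be-1/2}$, estimate \eqref{str} and Bernstein's inequality give
\begin{align*}
\|u_j\|_{L^\infty_tL^2_x}+\|u_j\|_{L^{12}_tL^4_x}+\|u_j^\sharp\|_{L^2_{t,x}}&\lea M_j^{\be-\frac12},\\
\|u_j\|_{L^{12}_tL^\infty_x}+\|u_j^\sharp\|_{L^2_tL^4_x}&\lea M_j^{\be-\frac14},\\
\|u_j\|_{L^\infty_{t,x}}+\|u_j^\sharp\|_{L^2_tL^\infty_x}&\les M_j^\be.
\end{align*}
For $V$, place $u_1$ in $L^\infty_tL^2_x$, the factors with index between $2$ and $7$ in $L^{12}_tL^\infty_x$, and the others in $L^\infty_{t,x}$. For $V_j$, make the following changes. If $j=1$, place $u_1^\sharp$ in $L^2_{t,x}$. If $2\le j\le7$, place $u_1$ in $L^{12}_tL^4_x$ and $u_j^\sharp$ in $L^2_tL^4_x$. If $j\ge8$, place $u_j^\sharp$ in $L^2_tL^\infty_x$. In each case H\"older's inequality gives the bound
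\[
M_1^{-\frac12}\prod_{i=2}^{\min(m,7)}M_i^{-\frac14}\prod_{i=1}^mM_i^\be .
\]
The first $i$ exponents add up to $i\be-\min(\frac{i+1}4,2)$. This is nonpositive for $i\le m$, because $m\be\le2$ and either $\be\le\frac14$ or $(m,\be)=(3,\frac13)$. Since the $M_i$ decrease, the product is at most $1$.
\end{proof}

\begin{lemma}\label{lm:NR}
Assume \eqref{norm}, and let $u_0$ be positive with arbitrary spectrum. Let $0<\vartheta\le1$, and suppose that on $\Omega$
\[
n\xi_0\ne0,\qquad\jb n\les\jb{n_0},\qquad|\phi|\ge n^2/k,\qquad|\phi|\ges\vartheta n^2|\xi_0|.
\]
Then, for every $\eps>0$ and all sufficiently large $q$,
\[
\|g^2\M_\Omega\|_{E_q}\les_{\eps,q}T^{\frac1q}K^\eps\vartheta^{-\frac12}\|u_0\|_{Y^s_p}.
\]
\end{lemma}

\begin{proof}
Put $[H]_b=\sum_\xi\jb\xi^{-1/2}\|\ft H(t,\xi)\|_{L^b_t}$. Lemma~\ref{lm:V} and the Cauchy--Schwarz inequality in $\xi$ give $[V]_2+[V_j]_1\lea1$. Trivially $[V]_\infty+[V_j]_2\les K^C$. Let $\frac1{b_1}=\frac12-\frac2q$ and $\frac1{b_2}=1-\frac2q$. For large $q$, H\"older's inequality shows that the sequence
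\[
\omega_\xi=\jb\xi^{-\frac12}\Big(\|\ft V(\cdot,\xi)\|_{L^{b_1}}+\sum_j\|\ft V_j(\cdot,\xi)\|_{L^{b_2}}\Big)
\]
satisfies $\|\omega\|_{\ell^1}\les K^\eps$.

Write $\xi=\xi_0$, $\Phi=\vartheta n^2|\xi|$ and $a_n=\jb n^s\|\wt u_0(n,\cdot)\|_\A$. On $\Omega$,
\begin{equation}\label{mult}
\jb n^s|n|\Phi^{-\frac12}\les\vartheta^{-\frac12}\jb\xi^{-\frac12}\jb{n-\xi}^s.
\end{equation}
Let $\s$ and $\s_j$ be the modulations of the output and the inputs, and let $\lambda_1,\lambda_2$ be the frequencies of the two factors $g$. Then
\[
\phi=\s_0+\dots+\s_m+\lambda_1+\lambda_2-\s.
\]
The largest of these $k+3$ numbers has modulus $\ges\Phi$ and greater than $c_0n^2$. We split the sum according to which one is largest. For fixed $n$ and $\xi$, positivity then allows us to drop the constraints on $n_1,\dots,n_m$.

Suppose that $\s$ is largest. This part vanishes for $|\s|\le c_0n^2$. Moreover,
\[
\|\jb\s^{-1}\1_{|\s|\ges\Phi}h\|_\A\les\Phi^{-\frac12}\|h\|_{\ell^2}.
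\]
By Plancherel's theorem and \eqref{mult}, the $n$th term in the $E_q$ norm is
\[
\les\vartheta^{-\frac12}\sum_\xi\jb\xi^{-\frac12}a_{n-\xi}\|g^2\ft V(\cdot,\xi)\|_{L^2}
\les T^{\frac1q}\vartheta^{-\frac12}\sum_\xi\omega_\xi a_{n-\xi}.
\]

In the other cases we gain $\Phi^{-1/2}$ by replacing the relevant factor $u_j$ or $g$ by $u_j^\sharp$ or $g^\sharp$. Since $\|\jb\s^{-1}h\|_\A\les\|h\|_{\ell^q}$, it suffices to bound the $\ell^q_\s$ norm. By the Hausdorff--Young inequality, it is enough to bound the $L^{q'}_t$ norm of the product. Place one unmodified factor $g$ in $L^q$. If the modified factor is $u_0$ or $g$, place it in $L^2$ and $\ft V(\cdot,\xi)$ in $L^{b_1}$. If it is $u_j$ with $j\ge1$, place $\ft V_j(\cdot,\xi)$ in $L^{b_2}$. The remaining factors go in $L^\infty$. By \eqref{g} and \eqref{mult}, we again obtain $T^{1/q}\vartheta^{-1/2}(\omega*a)_n$.

Young's inequality in $n$ finishes the proof.
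\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

We may assume that the $u_j$ are positive and that $\|u_j\|_{Y^s_p}\le1$. Estimate \eqref{prod} follows from a dyadic decomposition, \eqref{emb} and Lemma~\ref{lm:V}. For \eqref{main}, we must bound $\|g^2\M_\Omega\|_\W$, where $\Omega=\{n\ne0,\ J\ne1\}$.

First consider tuples with $J\ge2$ in which some $n_j$ equals $-n$. By symmetry we may take $n_0=n_1=-n_2=n$. The corresponding Fourier coefficient is
\[
|n|\,\ft u_0(t,n)\,\ft u_1(t,n)\,\ft u_2(t,-n)\,P_0(u_3\cdots u_m).
\]
The last factor is bounded in $L^2_t$ by \eqref{prod}, and $|n|\jb n^{-2s}\le1$. This term is therefore bounded in $\ell^p_n\ell^2_\s$ with the weight $\jb n^s$. So it is bounded in $\ell^q_\s\ell^p_n$ for $q\ge p$, and Lemma~\ref{lm:lin} applies.

In any other tuple, choose a maximal family of disjoint pairs $\{i,j\}$ with $n_i=-n_j\ne0$, and replace these frequencies by zero. The new tuple is unpaired and has the same $n$ and $J$. Summing over the values of a removed pair produces
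\[
h(t)=\sum_{\nu\ne0}\ft u_i(t,\nu)\ft u_j(t,-\nu),\qquad\|h\|_{Y^s_p}\les\|h\|_\A\les\|u_i\|_{Y_2}\|u_j\|_{Y_2}\les1 .
\]
After replacing $(u_i,u_j)$ by $(h,1)$, we may thus assume that all tuples in $\Omega$ are unpaired. By symmetry, we may also assume that $|n_0|\ge\dots\ge|n_m|$. We write $N_j$ and $N$ for the dyadic sizes of $\jb{n_j}$ and $\jb n$. Note that $|n|\le k|n_0|$.

\smallskip\noindent\textbf{Case 1:} $J=0$ and $|\phi|\ge|nn_0\xi_0|$.
Decompose $u_1,\dots,u_m$ dyadically, and apply Lemma~\ref{lm:NR} with $\vartheta=1$, $M_j\sim N_j$ and $K\sim N_1$. By \eqref{emb}, each block contributes $O(T^{1/q}N_1^{\eps-\kappa})$, which is summable.

\smallskip
In all the remaining cases $N_0\les N_1^3$. This follows from Lemma~\ref{lm:res}A if $J=0$, and from $|n|\le|n_1|$ if $J\ge2$. We decompose all frequencies dyadically, and also the differences $\xi_j$ where needed. For each $N_0$ this produces $O(\log^C(2N_0))$ blocks.

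For a given block it suffices to prove that
\begin{equation}\label{goal}
\mathcal S\lea N_1^{-\kappa},\qquad K=2kN_0 .
\end{equation}
Indeed, $\|\jb n^s\wt{\M_\Omega}\|_{\ell^1_\s\ell^p_n}\les N_0^C$ trivially. Interpolating with \eqref{goal} bounds the $\ell^q_\s\ell^p_n$ norm by $N_0^{-\kappa/4}$ for large $q$, and Lemma~\ref{lm:lin} then applies.

\smallskip\noindent\textbf{Case 2:} $J\ge2$.
Say that $n_d=n_a=n$. The other frequencies add up to $-n$, so one of them satisfies $N_b\ges N$. Lemma~\ref{lm:R}(i), with $X=1$ and any further index $c$, gives \eqref{goal}.

\smallskip
From now on $J=0$ and Lemma~\ref{lm:res}A applies.

\smallskip\noindent\textbf{Case 3:} $|\xi_0|\le4kN_3$.
With $X\sim|\xi_0|$, we have $N^2X\les N_1N_2N_3$. Lemma~\ref{lm:R}(i), with $d=0$ and $(a,b,c)=(1,2,3)$, gives \eqref{goal}.

\smallskip
If $|\xi_0|>4kN_3$, then $NN_0\les N_1N_2$. Hence, in the remaining cases,
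\begin{equation}\label{rest}
N\les N_2,\qquad N_0\sim N_1 .
\end{equation}

\noindent\textbf{Case 4:} $|\xi_d|\le4kN_3$ for $d=1$ or $d=2$.
Apply Lemma~\ref{lm:R}(i) with $X=N_3$ and $\{a,b,c,d\}=\{0,1,2,3\}$. By \eqref{rest}, this gives \eqref{goal}.

\smallskip
We are left with $|\xi_0|,|\xi_1|,|\xi_2|>4kN_3\ge2|\eta|$. Let $X\le X'$ be the dyadic sizes of the two smallest of these three numbers, and let $|\xi_d|$ be the smallest. By Lemma~\ref{lm:res}B, the largest is $\sim N_0$.

Choose $a\in\{0,1\}\setminus\{d\}$, and let $b$ be the third index in $\{0,1,2\}$. Since $n_a-n=-\xi_a$ and $n_a+n=\xi_d+\xi_b-\eta$, we have $|n_a\pm n|\les X'$ for one choice of sign. We split the block so that $d$ and this sign are fixed. Let $C_1$ be a large constant.

\smallskip\noindent\textbf{Case 5:} $XX'\le C_1N_0N_3$.
Lemma~\ref{lm:R}(ii) and \eqref{rest} give \eqref{goal}.

\smallskip\noindent\textbf{Case 6:} $XX'>C_1N_0N_3$.
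By Lemma~\ref{lm:res}B, we have $|\phi|\ges N_0XX'$ and $|\phi|\ge n^2$. So Lemma~\ref{lm:NR} applies, with $u_d$ in the role of $u_0$ and $\vartheta\sim X'/N_0$.

Partition the output frequencies into intervals $I$ of length $X'$. For $n\in I$, restrict $u_d$ and $u_a$ to intervals $I'$ and $I''$ of length $O(X')$. By \eqref{emb},
\[
|I''|^{\frac12}\|P_{I''}u_a\|_{Y_r}\les(X'/N_0)^{\frac12}N_0^{-\kappa},
\]
which cancels the factor $\vartheta^{-1/2}$. Therefore
\[
\|P_I(g^2\M_\Omega)\|_{E_q}\les T^{\frac1q}N_0^{\eps-\kappa}\|P_{I'}u_d\|_{Y^s_p}.
\]
The norm $E_q$ is an $\ell^p$ sum over $n$. We can thus sum over $I$ by \eqref{holder}, and then over the blocks. This proves Proposition~\ref{prop:main}, with $\theta=\frac1{2q}$.\qed

\section{Unconditional uniqueness and the Gibbs dynamics}\label{sec:uu}

We show that a weak solution automatically belongs to the uniqueness class of \cite{CK}. The idea of drawing time regularity from the equation itself was used for KdV by Zhou \cite{Z}, and also underlies \cite{MT}.

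\begin{lemma}\label{lm:reg}
There is $C=C(k)$ with the following property. Let $\gamma>0$ be sufficiently small, let $T\le1$, and let $u\in L^\infty([-T,T];\FL^{1-\gamma,\infty})$ be a distributional solution of \eqref{gauged}. Then $u$ has an extension to $\T^2$ with $\|\wt u(n,\cdot)\|_\A\les_u\jb n^{-1+C\gamma}$.
\end{lemma}

\begin{proof}
The profiles $c_n=e^{-in^3t}\ft u(t,n)$ satisfy
\begin{equation}\label{ode}
c_n(t)=c_n(0)\pm in\sum_{n_0+\dots+n_m=n}(1-J)\int_0^te^{-it'\phi}G_\nn(t')\,dt',\qquad G_\nn=\prod_jc_{n_j}.
\end{equation}
For fixed $n$ we have $\sum_\nn\prod_j\jb{n_j}^{-1+\gamma}\les\jb n^{-1+k\gamma}$. Hence $|c_n|\les\jb n^{-1+\gamma}$ and $|c_n'|\les\jb n^{k\gamma}$. Extend the $c_n$ to $\T$, keeping these bounds, by composing with a Lipschitz retraction onto $[-T,T]$.

Extend each integral in \eqref{ode} as in \eqref{duh}. Its $\A$ norm is then $\les\|\jb\s^{-1}\ft G_\nn(\s+\phi)\|_\A$. Split $G_\nn$ into time frequencies below and above $|\phi|/2$, and use the bounds on $G_\nn$ and $G_\nn'$. With $N_{\max}=\max_j\jb{n_j}$, this norm is
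\[
\les\Big(\jb\phi^{-\frac12}+\min\big(1,N_{\max}^{1+k\gamma}\jb\phi^{-1}\big)\Big)\prod_j\jb{n_j}^{-1+\gamma}.
\]
We must sum $|n|$ times this expression, for fixed $n\ne0$. Tuples with $J\ge2$ contribute $O(\jb n^{-2+k\gamma})$, so we may assume that $J=0$.

Bound the minimum by $N_{\max}^{1-3\gamma}\jb\phi^{-1+(k+3)\gamma}$. Remove pairs $(\nu,-\nu)$ as in the previous section. This does not change $\phi$, and each pair costs a factor $\sum_\nu\jb\nu^{-2+2\gamma}\jb\nu^{1-3\gamma}<\infty$. We may therefore assume that $\nn$ is unpaired, that $|n_0|\ge\dots\ge|n_m|$, and that $\jb{n_j}\sim N_j$. Then $|\phi|\les N_0^3$ and $N_0\ges|n|$. All the powers involving $\gamma$ are thus bounded by $N_0^{C\gamma}$, and it suffices to prove that
\begin{equation}\label{sum}
\frac{|n|}{N_0\cdots N_m}\sum_\nn\big(\jb\phi^{-\frac12}+N_0\jb\phi^{-1}\big)\lea N_0^{-1},\qquad K\sim N_0 .
\end{equation}

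If $|\phi|\ge|nn_0\xi_0|$, each summand is $O(|n|^{-1})$. There are $O(N_1\cdots N_m)$ summands, so this part obeys \eqref{sum}.

Otherwise Lemma~\ref{lm:res}A applies. Fix all but three of the frequencies. By Lemma~\ref{lm:div}, the sum of $\jb\phi^{-1}$ over the remaining three is $\lea1$. This sum has $O(N_0^2)$ terms, so the Cauchy--Schwarz inequality bounds the sum of $\jb\phi^{-1/2}$ by $\lea N_0$. The sum in \eqref{sum} over these three frequencies is therefore $\lea N_0$.

If $|\xi_0|\le N_3$, there are $O(N_1N_2N_3/(|n|N_0))$ choices of $n_0$, and we take the three frequencies to be $n_1,n_2,n_3$. If $|\xi_0|>N_3$, then $|n|N_0\les N_1N_2$, and we take them to be $n_0,n_1,n_2$. In both cases \eqref{sum} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uu}]
Since $k\gamma_k<1$, the solutions belong to $L^\infty_tL^k_x$. The map \eqref{gauge} is invertible on this class and preserves $|\ft u(t,n)|$. It therefore suffices to treat \eqref{gauged}, and we may work on short time intervals.

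We use the following result from \cite[Theorem 1.1, Remark 1.2 and Appendix B]{CK}. For $2<p<\infty$ and $s>s_*(p)$, solutions of \eqref{gauged} are unique among restrictions of functions on $\R\times\T$ for which
\[
\big\|\jb n^s\jb{\tau-n^3}^{\frac12}\ft u(\tau,n)\big\|_{\ell^p_nL^2_\tau}+\big\|\jb n^s\ft u(\tau,n)\big\|_{\ell^p_nL^1_\tau}<\infty,
\]
where $\ft u$ now denotes the space-time Fourier transform. Take $p=4$, and choose $\gamma_k$ so small that $s_*(4)<\frac34-C\gamma_k$. Multiply the extension in Lemma~\ref{lm:reg} by a smooth cutoff in time. The result lies in this class for every $s<\frac34-C\gamma_k$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gibbs}]
Part (i) follows from Theorem~\ref{th:uu}, because $\FL^{s_1,p_1}\subset\FL^{1-\gamma_k,\infty}$ for $s_1\ge1-\gamma_k$.

For (ii), choose $p_1\ge p$ large and $s_1$ such that
\[
\max\big(1-\gamma_k,\ s+\tfrac1p,\ s_k(p_1)\big)<s_1<1-\tfrac1{p_1}.
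\]
Almost surely, $\Psi(t)u^0$ is bounded in $\FL^{s_1,p_1}$ on $[-T,T]$. By Theorem~\ref{th:uu}, its gauge transform agrees on short intervals with the solution of Theorem~\ref{th:lwp} in $Y^{s_1}_{p_1}\subset Y^s_p$. Cover $[-T,T]$ by finitely many such intervals, apply the Lipschitz bound in $\FL^{s,p}$ on each of them, and invert the gauge.

For (iii), let $0<\gamma<\frac1k$. All moments of $\|\cdot\|_{\FL^{1-\gamma,\infty}}$ are finite under $\rho$. By the Cauchy--Schwarz inequality, they are finite under $\mu$. By Fubini's theorem, almost surely $u\in L^q_{\rm loc}(\R;\FL^{1-\gamma,\infty})$ for every $q<\infty$. On a compact time interval, the equation then gives
\[
\|c_n\|_{L^q}\les\jb n^{-1+\gamma},\qquad\|c_n'\|_{L^q}\les\jb n^{k\gamma}.
\]
The Gagliardo--Nirenberg inequality yields $\|c_n\|_{L^\infty}\les\jb n^{-1+\gamma+2/q}$. Choosing $\gamma+\frac2q\le\gamma_k$, we conclude by (i).
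\end{proof}

\appendix

\section{Ill-posedness}\label{ap:ill}

Part (i) of Theorem~\ref{th:ill} uses the small dispersion method of Christ--Colliander--Tao \cite{CCT}. Part (ii) uses travelling waves, as in \cite{B97,KPV}.

\begin{proof}[Proof of Theorem~\ref{th:ill}(i)]
On the line, write $|f|_{s,p}=\||\xi|^s\ft f\|_{L^p(\R)}$. We first show that this norm can grow by an arbitrarily large factor for $\dt w=\pm\dx(w^k)$. Fix a nonzero $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$, and let
\[
w_0(y)=\psi(y)\big(\cos(Ky^2)+\cos(K(y-my^2))\big).
\]
Van der Corput's lemma gives $\|\ft w_0\|_{L^\infty}\les K^{-1/2}$. Also $\|w_0\|_{H^{sp/2}}\les K^{sp/2}$. Hence
\[
|w_0|_{s,p}\les K^{s+\frac1p-\frac12}.
\]

For a small fixed $a>0$, the formula $w(t,y\mp ktw_0(y)^m)=w_0(y)$ defines a smooth solution, supported in $[-1,1]$, up to time $t_0=a/K$. Change variables in the Fourier transform of $\dx w$ and integrate by parts. This gives
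\[
\ft w(t,\xi)=\int e^{-i\xi y}G_{t\xi}(w_0(y))\,dy,\qquad G_b(z)=\int_0^ze^{\pm ikb\,z_1^m}\,dz_1 .
\]
Expand $G_a(\psi(y)(\cos\theta_1+\cos\theta_2))$ in an absolutely convergent Fourier series in $(\theta_1,\theta_2)$, with coefficients $G_{j_1,j_2}(y)$. The phase $j_1y^2+j_2(y-my^2)-y$ is constant only for $(j_1,j_2)=(m,1)$. By the Riemann--Lebesgue lemma, for each fixed $\xi$,
\[
\ft w(t_0,K+\xi)\to\ft{G_{m,1}}(\xi)\qquad\text{as }K\to\infty .
\]
Since $G_a(z)=z\pm iaz^k+O(a^2)$, we have $G_{m,1}=\pm iak2^{-k}\psi^k+O(a^2)$. This function is nonzero for small $a$. By Fatou's lemma, $|w(t_0)|_{s,p}\ges K^s$. As $p>2$, the ratio $|w(t_0)|_{s,p}/|w_0|_{s,p}$ tends to infinity with $K$.

Now fix $K$ and $A_0>0$. For large $\lambda$, put $A=A_0\lambda^{1-s-1/p}$ and $\nu=\lambda^2A^{-m}$. Since $s<s_c(p)$, we have $\nu\to0$ as $\lambda\to\infty$. Let $w^\lambda$ solve
\[
\dt w^\lambda+\nu\dx^3w^\lambda=\pm\dx\big((w^\lambda)^k\big)\quad\text{on }\R/2\pi\lambda\Z,\qquad w^\lambda(0)=w_0 .
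\]
The standard $H^2$ energy estimate for $z=w^\lambda-w$ gives $\frac d{dt}\|z\|_{H^2}\le C(\|z\|_{H^2}+\nu)$ as long as $\|z\|_{H^2}\le1$, with $C$ independent of $\lambda$. By the classical local theory \cite{Ka}, for large $\lambda$ the solution $w^\lambda$ is smooth on $[0,t_0]$, and $\|z\|_{H^2}=O(\nu)$.

The function $u(t,x)=Aw^\lambda(A^m\lambda t,\lambda x)$ solves \eqref{gkdv} on $\T$, and
\[
\|u(t)\|_{\FL^{s,p}}=\frac{A_0}{2\pi}\Big(\frac1\lambda\sum_n\Big(\frac{\jb n}\lambda\Big)^{sp}\big|\ft{w^\lambda}(A^m\lambda t,n/\lambda)\big|^p\Big)^{\frac1p},
\]
where $\ft{w^\lambda}$ is the Fourier integral over one period. At $t=0$ this Riemann sum converges to $\frac{A_0}{2\pi}|w_0|_{s,p}$. Let $t_\lambda=t_0/(A^m\lambda)$, which tends to zero. By Plancherel's theorem, the step functions $\xi\mapsto\ft{w^\lambda}(t_0,\lfloor\lambda\xi\rfloor/\lambda)$ converge to $\ft w(t_0,\cdot)$ in $L^2(\R)$. Fatou's lemma then gives
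\[
\liminf_{\lambda\to\infty}\|u(t_\lambda)\|_{\FL^{s,p}}\ge\frac{A_0}{2\pi}|w(t_0)|_{s,p}.
\]
Choosing first $K$, then $A_0$, and then $\lambda$ proves the claim for \eqref{gkdv}. The gauge transformation does not change these norms, so the claim for \eqref{gauged} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ill}(ii)]
Fix a small $a>0$. We look for solutions of \eqref{gauged} of the form
\[
u=a+U(N(x+ct)),\qquad U=\eps(\cos y+Z),
\]
where $Z$ is real and even, with spectrum in $|n|\ge2$. Put $h=N^{-2}$ and $Q=\pm\eps^{-1}((a+U)^k-a^k)$, which is a polynomial in $\eps$ and $Z$. Integrate the equation once and project onto $|n|=1$ and $|n|\ge2$. The equation becomes
\[
Z=h(\partial_y^2+1)^{-1}P_{\{|n|\ge2\}}\big(Q-2\ft Q(1)Z\big),\qquad
c=N^2+\omega,\quad\omega=2\ft Q(1)\mp kP_0\big((a+U)^m\big).
\]
The implicit function theorem in $H^1(\T)$ gives a solution $Z(\eps,h)$ that is analytic near $(0,0)$, with $Z(\eps,0)=0$. It is smooth in $y$ by the equation. Translation by $\pi$ and uniqueness show that $\omega$ is even in $\eps$. At $h=0$ a direct computation gives
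\[
\omega(\eps,0)=\pm\Big(\frac34\binom k3-\frac k2\binom{k-1}2\Big)a^{k-3}\eps^2+O(\eps^4)=\mp\frac{k(k-1)(k-2)}8a^{k-3}\eps^2+O(\eps^4).
\]
Thus $|\partial_\eps\omega|\sim_a\eps$ for small $\eps>0$ and small $h$.

Take $\eps=aN^{-s}$. Since $s<\frac12$, we have $N\eps^2\to\infty$ as $N\to\infty$. Hence there is $\eps'=\eps(1+o(1))$ with
\[
NT\,|\omega(\eps',h)-\omega(\eps,h)|=\pi .
\]
The two corresponding initial data have norm $O(a)$ in $\FL^{s,p}$, and their distance is $O(N^s|\eps-\eps'|)=o(1)$. At time $T$, their $N$th Fourier coefficients have opposite phases, so the distance between the solutions is at least $a/2$.
\end{proof}

\end{document}
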